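# Consistency in Information of Bayes Mixtures: The Worst-Case Risk for Every Memoryless Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a prior gives positive mass to every Kullback–Leibler neighborhood of a memoryless source, then the relative entropy risks of the Bayes predictor tend to zero in the Cesàro sense. Barron asked in 1987 whether the risks themselves tend to zero, and whether the losses do so almost surely. We answer both questions for every source on a standard Borel alphabet, and determine the exact order of the worst-case risk.

Let $b(n)$ be the maximum, over $m\le n$, of the expected number of observations in a sample of size $m$ that fall on letters of probability at most $1/m$. If the source has an atom, the risk is $o(\sqrt{b(n)})$ for every such prior. Otherwise it is $o(n)$. Neither bound can be improved for any nondegenerate source. It follows that the risk vanishes for all such priors if and only if the source is discrete with boundedly many letters in each dyadic range of probabilities. Almost sure convergence holds for all such priors if and only if the source is concentrated on a finite set. For Poisson and geometric sources, the two questions therefore have opposite answers.

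## I. Introduction

Prediction with a mixture of memoryless sources is a basic method in universal coding and Bayesian statistics. The problem is formulated as follows. Observations $X_1,X_2,\dots$ are drawn independently from an unknown distribution $P$. Given a prior $\Pi$ on candidate distributions, one predicts $X_{n+1}$ by the posterior mean $\hat P_n$. The *loss* is the divergence $D(P\|\hat P_n)$. Its expectation $r_n$, called the *individual risk*, is the redundancy spent on the next letter by the code based on the mixture.

The standard requirement on $\Pi$ is that it give positive mass to every divergence neighborhood of $P$. We then call $\Pi$ a *KL prior* for $P$. Schwartz [1] proved that such priors are weakly consistent, following work of Freedman [2] on countable alphabets. Barron [3], [4] showed that the *cumulative risk* $r_0+\dots+r_{n-1}$ is $o(n)$. In [3] he posed the problem of deciding whether $r_n\to0$, and whether $D(P\|\hat P_n)\to0$ almost surely.

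Later work has mainly added assumptions on the prior or changed the estimator. Clarke and Barron [5] determined the cumulative risk in smooth parametric models. Yang and Barron [6] obtained individual risk bounds for the time average of the Bayes predictors. Barron, Schervish and Wasserman [7] and Walker [8] gave further conditions on a KL prior that ensure Hellinger consistency of the posterior, and an example in [7] shows that some such condition is needed. Bariletto and Walker [9], [10] have recently analyzed this inconsistency and excluded it for classes of Gaussian mixtures. We know of no published result that identifies the sources for which the KL condition alone controls the individual risk.

This paper determines, for each source, how large the individual risk of a KL prior can be. The answer depends only on the point masses of the source. For Poisson, geometric and negative binomial sources, $r_n\to0$ with no further assumption on the prior. For a power law $p(j)\propto j^{-\alpha}$, the sharp bound is $o(n^{1/(2\alpha)})$. For a source with both atoms and a continuous part it is $o(\sqrt n)$. The bound $o(n)$ that follows from the cumulative risk is sharp only when there is no atom. We also characterize almost sure consistency, both in divergence and in variational distance.

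The square roots come from a second-order effect. We show that the risk on poorly sampled letters is governed by the *fluctuation* of their total probability. To do so, we use the leave-one-out argument of Good and Turing [11] to express this risk through two covariances. The matching lower bound uses a mixture whose weights change steeply across a window of the size of that fluctuation.

Related tail conditions occur in the infinite occupancy scheme. In particular, Barbour and Gnedin [12] characterize the discrete distributions whose expected number of singletons stays bounded. These turn out to be exactly the sources for which Barron's first question has a positive answer.

Section II gives the definitions and recalls the result on cumulative risk. Section III states the lemmas on mixed sources. Sections IV, V and VI treat the individual risk, almost sure consistency and variational distance, respectively. Section VII concludes the paper. The longer proofs are in the appendices.

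## II. Cumulative Risk

Let $P$ be a distribution on a standard Borel space $\mathcal X$, and let $X_1,X_2,\dots$ be i.i.d. with law $P$. Probabilities and expectations refer to this law, and logarithms are natural. Put
$$p(x)=P(\{x\}),\qquad \kappa=P\{x:p(x)=0\}.$$
A letter $x$ with $p(x)>0$ is an *atom*. We call $P$ *discrete* if $\kappa=0$.

Let $\{Q_\theta:\theta\in\Theta\}$ be a family of distributions on $\mathcal X$. As in [3], we assume that $P$ and the $Q_\theta$ have densities with respect to a common $\sigma$-finite measure, jointly measurable in $(\theta,x)$. Let $f_\theta$ be the density of $Q_\theta$ divided by that of $P$. Then
$$\int f_\theta\,dP\le1,\qquad D(P\|Q_\theta)=-\int\log f_\theta\,dP.$$

For a finite measure $\nu$ on $\Theta$, the likelihood ratio of the mixed source $\int Q_\theta^n\,d\nu(\theta)$ to $P^n$ is
$$Z_n(\nu)=\int\prod_{i=1}^n f_\theta(X_i)\,d\nu(\theta).$$
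When $Z_n(\nu)>0$, the Bayes predictor is
$$\hat P_n^\nu=\frac1{Z_n(\nu)}\int Q_\theta\prod_{i=1}^n f_\theta(X_i)\,d\nu(\theta).$$

**Definition 2.1 (KL prior).** A probability measure $\Pi$ on $\Theta$ is a *KL prior* for $P$ if, for every $\varepsilon>0$,
$$c(\varepsilon)\equiv-\log\Pi\{\theta:D(P\|Q_\theta)\le\varepsilon\}<\infty .$$

The phrase "every KL prior" ranges over the family $\{Q_\theta\}$ as well as $\Pi$. Given a KL prior, we write $\Pi_n$ for the posterior and set
$$\hat P_n=\hat P_n^\Pi,\qquad \hat f_n=\int f_\theta\,d\Pi_n(\theta),\qquad F_n=-\log Z_n(\Pi).$$
The variable $F_n$ is a symmetric function of $X_1,\dots,X_n$. It is integrable by Lemma 3.1 below, and
$$F_{n+1}-F_n=-\log\hat f_n(X_{n+1}).\tag{2.1}$$

**Definition 2.2 (loss and risks).**
$$D_n=D(P\|\hat P_n),\qquad r_n=ED_n,\qquad R_n=EF_n.$$

Equation (2.1) gives $r_n=R_{n+1}-R_n$, and Jensen's inequality gives the following known result.

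**Theorem 2.1 (Barron [3], [4]).** For every KL prior and every $\varepsilon>0$,
$$\sum_{j=0}^{n-1}r_j=R_n\le c(\varepsilon)+n\varepsilon.$$
In particular, $R_n=o(n)$ and $r_n=o(n)$.

We shall also use a variant of the index of resolvability of [4]:
$$\rho_n=\inf_{0<\varepsilon\le1}\left\{\sqrt\varepsilon+\frac{1+c(\varepsilon)}n\right\}.\tag{2.2}$$
For every KL prior, $\rho_n\to0$.

## III. Lemmas for Mixed Sources

The first lemma collects standard facts. Parts 1) and 2) compare the self-information of a mixture with that of a single source (cf. Barron [3] and Han [13, Sec. 1.4]). Part 3) is an instance of the theorem of Schwartz [1].

**Lemma 3.1.** Let $\Pi$ be a KL prior.

1) For every finite measure $\nu$ and $t>0$, $\Pr\{Z_n(\nu)\ge t\}\le\nu(\Theta)/t$. Consequently, the negative part of $F_n$ satisfies $E(F_n^-)^2\le2$.

2) For $0<\varepsilon\le1$, there is a function $\ell\ge0$ with $\int\ell\,dP\le2\sqrt\varepsilon$ such that, for all $n$,
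$$F_n\le c(\varepsilon)+\sum_{i=1}^n\ell(X_i).$$

3) For every atom $x$, $\liminf_n\hat f_n(x)\ge1$ almost surely.

*Proof.* See Appendix A. ∎

**Lemma 3.2.** For every distribution $Q$ and every set $U$ with $P(U)>0$,
$$D(P\|Q)\ge P(U)\left(\log\frac{P(U)}{Q(U)}-1\right).$$

*Proof.* Apply the data processing inequality to the partition $\{U,U^c\}$, and use $Q(U^c)\le 1$ and $(1-u)\log(1-u)\ge-u$. ∎

The priors in our converse theorems are assembled from finite mixtures, each of which controls the prediction at certain times.

**Definition 3.1 (block).** A *block* is a pair $(\nu,J)$. Here $\nu$ is a measure of total mass at most one on finitely many distributions $Q\ll P$, all different from $P$, and $J$ is a finite nonempty set of positive integers.

**Lemma 3.3.** Suppose that $P$ is not a point mass. To every triple $(k,\gamma,N)$, with $k,N$ positive integers and $0<\gamma\le1/4$, assign a block $(\nu,J)$ with $\min J\ge N$.

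Then there are numbers $\gamma_k$, integers $N_k\ge k$ and a countably supported KL prior with the following property. Let $(\nu_k,J_k)$ be the block assigned to $(k,\gamma_k,N_k)$. Almost surely, for all sufficiently large $k$ and all $n\in J_k$,
$$Z_n(\nu_k)\ge e^{-\gamma_kn}\quad\Longrightarrow\quad \hat P_n(U)\le\hat P_n^{\nu_k}(U)+e^{-\gamma_kn}\ \text{ for all sets }U.\tag{3.1}$$

*Proof.* See Appendix B. ∎

The next lemma supplies blocks for sources with a continuous part. It uses the familiar fact that the values of a random polynomial over a finite field have limited independence [14].

**Lemma 3.4.** Suppose that $\kappa>0$, and fix $k\ge1$ and $\gamma>0$. For all sufficiently large $n$ there is a block $(\nu,\{n\})$ such that the following holds with probability at least $1-3\cdot4^{-k}$. We have $Z_n(\nu)\ge e^{-\gamma n}$, and some set $U$, depending on the sample, satisfies
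$$P(U)\ge\kappa(1-1/n),\qquad \hat P_n^\nu(U)\le2/n.$$
If $\kappa=1$, the last bound can be replaced by $\hat P_n^\nu(U)=0$.

*Proof.* See Appendix B. ∎

## IV. Worst-Case Individual Risk

**Definition 4.1 (rare-letter count).**
$$T(n)=n\,P\{x:p(x)\le1/n\},\qquad b(n)=\max_{1\le m\le n}T(m).$$

Clearly $\max\{1,\kappa n\}\le b(n)\le n$. We distinguish three cases and define a scale $s(n)$ in each.

- **Case I:** $b(n)$ is bounded. Then $P$ is discrete, and we put $s(n)=1$.
- **Case II:** $b(n)$ is unbounded and $P$ has an atom. We put $s(n)=\sqrt{b(n)}$.
- **Case III:** $P$ has no atom. We put $s(n)=n$.

The main result is as follows.

**Theorem 4.1.**

1) *Direct part.* Every KL prior satisfies
$$r_n=o(s(n)).\tag{4.1}$$
In Cases I and II there is, more precisely, a constant $C_P$ depending only on $P$ such that every KL prior satisfies
$$r_n\le C_P\sqrt{b(n)}\,\rho_n+o(1).\tag{4.2}$$

2) *Converse part.* Suppose that $P$ is not a point mass. For every positive sequence $\delta_n\to0$, there are a countably supported KL prior and deterministic times $n_k\to\infty$ such that
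$$\frac{D_{n_k}}{\delta_{n_k}s(n_k)}\to\infty\ \text{ almost surely},\qquad \frac{r_{n_k}}{\delta_{n_k}s(n_k)}\to\infty.\tag{4.3}$$

*Proof.* See Appendix C. ∎

Theorem 4.1 answers Barron's first question for every source.

**Theorem 4.2.** The following are equivalent.

(a) $r_n\to0$ for every KL prior.

(b) $D_n\to0$ in probability for every KL prior.

(c) $b(n)$ is bounded.

(d) $P$ is discrete and $\sup_{j\ge0}K_j<\infty$, where $K_j=\#\{x:2^{-j-1}<p(x)\le2^{-j}\}$.

If these conditions fail, some KL prior has $\limsup_n r_n=\infty$.

*Proof.* The direct part gives (c)⇒(a), and Markov's inequality gives (a)⇒(b). If (c) fails, then $s(n)\to\infty$. The converse part with $\delta_n=1/s(n)$ then shows that (b) fails and that $r_n$ can be unbounded.

The inequalities $T(m)\ge\kappa m$ and $T(2^j)\ge K_j/2$ give (c)⇒(d). Finally, an atom with $p(x)\le1/m$ lies in a dyadic range with $2^{-j}<2/m$. Under (d), summing over these ranges gives $T(m)\le4\sup_jK_j$, which is (c). ∎

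**Remark 4.1.** Evaluating $b(n)$ gives the following sharp bounds.

| Source | Sharp bound on $r_n$ |
|---|---|
| Poisson, geometric, negative binomial | $o(1)$ |
| $p(j)\propto\exp(-j^\beta)$, $0<\beta<1$ | $o\big((\log n)^{(1-\beta)/(2\beta)}\big)$ |
| $p(j)\propto j^{-\alpha}$, $\alpha>1$ | $o\big(n^{1/(2\alpha)}\big)$ |
| $0<\kappa<1$ | $o(\sqrt n)$ |
| $\kappa=1$ | $o(n)$ |

**Remark 4.2.** Inequality (4.2) also gives consistency in Case II when the prior has enough mass near $P$. If $c(\varepsilon)=O(\varepsilon^{-\beta})$, then $\rho_n=O(n^{-1/(1+2\beta)})$. Since $b(n)\le n$, the condition $\beta<1/2$ implies $r_n\to0$ for every source with an atom. No assumption on the rest of the prior is needed.

**Remark 4.3.** The square root can be understood as follows. A KL prior can make a mixture of cost $o(n)$ nats dominate the posterior at time $n$. Among $K$ letters of probability about $1/n$, the number of unseen letters varies over about $\sqrt K$ values. Dividing the available cost among these values produces a loss of $o(n/\sqrt K)$ on each unseen letter. These letters have total probability of order $K/n$, so the resulting risk is $o(\sqrt K)$.

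## V. Almost Sure Consistency

We turn to Barron's second question, for which the class of sources is strictly smaller.

**Theorem 5.1.** If $P$ is concentrated on a finite set, then $D_n\to0$ almost surely for every KL prior. For every other $P$, there is a countably supported KL prior such that
$$\limsup_{n\to\infty}D_n=\infty\quad\text{almost surely}.$$

*Proof.* See Appendix D. ∎

**Remark 5.1.** For a Poisson or geometric source, the prior in Theorem 5.1 satisfies both $ED_n\to0$ and $\limsup_nD_n=\infty$ almost surely. The large losses occur at random times, when some letter has remained unseen for unusually long.

## VI. Consistency in Variational Distance

Let $d(P,Q)=\sup_U|P(U)-Q(U)|$. The same lemmas determine the worst limiting error in this distance.

**Theorem 6.1.** For every KL prior,
$$\limsup_{n\to\infty}d(P,\hat P_n)\le\kappa\quad\text{almost surely},$$
and some KL prior attains equality almost surely. Thus all KL priors are consistent in variational distance if and only if $P$ is discrete.

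*Proof.* We have
$$d(P,\hat P_n)=\int(1-\hat f_n)^+\,dP\le\kappa+\sum_xp(x)\big(1-\hat f_n(x)\big)^+.$$
The sum tends to zero almost surely by part 3) of Lemma 3.1 and dominated convergence. This proves the upper bound, and also equality when $\kappa=0$.

For $\kappa>0$, assign to $(k,\gamma,N)$ a block from Lemma 3.4 with $n\ge N$ and $e^{-\gamma n}\le1/n$. Let $n_k$ be the times selected by Lemma 3.3. By (3.1) and the Borel–Cantelli lemma, almost surely $d(P,\hat P_{n_k})\ge\kappa-4/n_k$ for all large $k$. ∎

## VII. Concluding Remarks

We have determined the sources for which the KL condition alone makes the Bayes predictor consistent. For almost sure convergence in divergence, they are the sources concentrated on a finite set. For convergence in mean divergence, they are the discrete sources with boundedly many letters in each dyadic range. For convergence in variational distance, they are all the discrete sources. Theorem 4.1 also gives the exact worst-case order of the risk for every nondegenerate source.

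The positive results allow arbitrary dominated models, including those with unbounded likelihood ratios. The priors in the converse results depend on the source, and we make no claim that commonly used priors behave like them. The exact almost sure growth rate of the loss, and the corresponding questions for sources with memory, are not treated here.

## Appendix A. Proof of Lemma 3.1

1) Since $EZ_n(\nu)\le\nu(\Theta)$, the first assertion is Markov's inequality. It gives $\Pr\{F_n^->t\}\le e^{-t}$, and hence the second assertion.

2) Let $B=\{\theta:D(P\|Q_\theta)\le\varepsilon\}$, and put
$$\ell(x)=\frac1{\Pi(B)}\int_B\log^+\frac1{f_\theta(x)}\,d\Pi(\theta).$$
Jensen's inequality gives $Z_n(\Pi)\ge\Pi(B)\exp\{-\sum_{i\le n}\ell(X_i)\}$. For $\theta\in B$, Pinsker's inequality gives
$$\int\log^+f_\theta\,dP\le\int(f_\theta-1)^+\,dP\le d(P,Q_\theta)\le\sqrt{\varepsilon/2}.$$
Therefore $\int\log^+(1/f_\theta)\,dP\le\varepsilon+\sqrt{\varepsilon/2}\le2\sqrt\varepsilon$.

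3) By part 2) and the strong law of large numbers, $\limsup_nF_n/n\le0$ almost surely. Fix $\eta>0$. Let $\nu$ be the restriction of $\Pi$ to
$$\Theta_\eta=\{\theta:Q_\theta(\{x\})\le p(x)-2\eta\},$$
and let $E_n$ be the event that $x$ occurs at least $n(p(x)-\eta)$ times among $X_1,\dots,X_n$. By Hoeffding's inequality,
$$E[\mathbf 1_{E_n}Z_n(\nu)]\le\int Q_\theta^n(E_n)\,d\nu(\theta)\le e^{-2n\eta^2}.$$
Almost surely $E_n$ occurs for all large $n$. Markov's inequality and the Borel–Cantelli lemma then give $Z_n(\nu)\le e^{-n\eta^2}$ for all large $n$. Hence $\Pi_n(\Theta_\eta)=e^{F_n}Z_n(\nu)\to0$, and $\liminf_n\hat P_n(\{x\})\ge p(x)-2\eta$. Since $\hat f_n(x)=\hat P_n(\{x\})/p(x)$, letting $\eta\to0$ completes the proof. ∎

## Appendix B. Proofs of Lemmas 3.3 and 3.4

### Proof of Lemma 3.3

Fix a set $B$ with $0<P(B)<1$, and put
$$P_k=\frac{kP+P(\cdot\mid B)}{k+1}.\tag{B.1}$$
Then $P_k\ne P$, $P_k\ll P$ and $D(P\|P_k)\le\log(1+1/k)$. Write $[Q]$ for the unit mass at a distribution $Q$. The prior will be the normalization of
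$$\sum_{k\ge1}w_k\big(\nu_k+[P_k]\big),\qquad w_1=1,\quad 0<w_{k+1}\le w_k/2.\tag{B.2}$$
It is a KL prior because it gives positive mass to every $P_k$. Normalization does not affect the posterior, so we work with (B.2).

Suppose that $w_1,\dots,w_k$ and the first $k-1$ blocks have been chosen. The measure
$$\mu_k=\sum_{j<k}w_j\big(\nu_j+[P_j]\big)+w_k[P_k]$$
is carried by finitely many distributions $Q\ne P$, each with $\int\sqrt{dQ/dP}\,dP<1$. By subadditivity of the square root, there are $A,\alpha>0$ such that $E\sqrt{Z_n(\mu_k)}\le Ae^{-\alpha n}$ for all $n$. Thus
$$\Pr\{Z_n(\mu_k)>e^{-\alpha n}\}\le Ae^{-\alpha n/2}.$$
Set $\gamma_k=\min\{\alpha/3,1/4\}$, and choose $N_k\ge k$ such that
$$\sum_{n\ge N_k}Ae^{-\alpha n/2}\le2^{-k},\qquad 2e^{-\gamma_kN_k}\le w_k.$$
This determines $(\nu_k,J_k)$. Now choose $0<w_{k+1}\le w_k/2$ such that
$$4w_{k+1}\sum_{n\in J_k}e^{3\gamma_kn}\le2^{-k}.$$
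This completes the inductive step.

The tail $\mu_k'=\sum_{j>k}w_j(\nu_j+[P_j])$ has mass at most $4w_{k+1}$. Combining the choices above with Markov's inequality, we find that, with probability at least $1-2^{1-k}$, every $n\in J_k$ satisfies
$$Z_n(\mu_k)+Z_n(\mu_k')\le2e^{-3\gamma_kn}\le w_ke^{-2\gamma_kn}.$$
By the Borel–Cantelli lemma, this holds almost surely for all large $k$.

The measure (B.2) equals $\mu_k+w_k\nu_k+\mu_k'$. If $Z_n(\nu_k)\ge e^{-\gamma_kn}$, the posterior weight of $\mu_k+\mu_k'$ is therefore at most $e^{-\gamma_kn}$. This proves (3.1). ∎

### Proof of Lemma 3.4

Choose a prime $q\ge4^kn^2$. Partition $\mathcal X_0=\{x:p(x)=0\}$ into $q^2$ cells of probability $\kappa/q^2$, labeled by $\mathbb F_q^2$. For a polynomial $g$ over $\mathbb F_q$, define $Q_g$ by its density with respect to $P$. This density is $1$ on the atoms, $q$ on the cells labeled $(u,g(u))$, and $0$ on all other cells. Thus $Q_g$ is a probability distribution different from $P$.

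Let $\nu_d$ be the uniform measure on the $Q_g$ with $\deg g<d$. Let $I$ be the set of integers $d$ with
$$|d-n\kappa|\le2^k\sqrt{n\kappa(1-\kappa)}.$$
For large $n$, $I$ is a nonempty subset of $\{2,\dots,n\}$. If $\kappa=1$, then $I=\{n\}$. With $d_0=\min I$, put
$$\nu=\sum_{d\in I}n^{-(d-d_0+1)}\nu_d.$$
Its mass is at most $1/(n-1)\le1$.

Let $M$ be the number of observations among $X_1,\dots,X_n$ that lie in $\mathcal X_0$. Consider three conditions:

- $M\in I$;
- the $M$ observed labels have distinct first coordinates;
- no polynomial of degree less than $M-1$ passes through these labels.

The first fails with probability at most $4^{-k}$, by Chebyshev's inequality. The second fails with probability at most $n^2/q$. Given the first two, the third fails with probability $1/q$. So all three hold with probability at least $1-3\cdot4^{-k}$. Assume that they do.

For $d<M$ we have $Z_n(\nu_d)=0$. For $d\ge M$, a fraction $q^{-M}$ of the polynomials fit the labels, each with likelihood ratio $q^M$, so $Z_n(\nu_d)=1$. Hence, for large $n$,
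$$Z_n(\nu)\ge n^{-|I|}\ge e^{-\gamma n}.$$
The components with $d>M$ have total posterior weight at most $1/(n-1)\le 2/n$, and there are none if $\kappa=1$. Within the component $d=M$, the posterior is concentrated on the unique interpolating polynomial $g$.

Let $U$ be the union of the cells outside the graph of $g$. Then $Q_g(U)=0$ and $P(U)=\kappa(1-1/q)$, which proves the lemma. ∎

## Appendix C. Proof of Theorem 4.1

### 1) Direct Part

Case III is contained in Theorem 2.1. Suppose that $P$ has an atom $a$. Since $\rho_n\to0$ and $b(n)\ge1$, it suffices to prove (4.2). Below, $C_1,C_2,\dots$ are absolute constants.

*Step 1: A covariance identity.* Fix $n$, and put
$$\lambda_x=np(x),\qquad H=\{x:\lambda_x>1\}.$$
The set $H$ is finite. Let $N_x$ and $N_x'$ be the numbers of occurrences of $x$ among the first $n$ and the first $n+1$ observations, respectively. Define the set of poorly sampled letters by
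$$A(X_1,\dots,X_n)=H^c\cup\{x\in H:N_x<\lambda_x/2\}.$$
Its probability and the corresponding leave-one-out estimate are
$$Y=P\big(A(X_1,\dots,X_n)\big),\qquad Y'=\frac1{n+1}\sum_{i=1}^{n+1}\mathbf 1\big\{X_i\in A\big((X_j)_{j\le n+1,\,j\ne i}\big)\big\}.$$
Explicitly,
$$nY=T(n)+\sum_{x\in H}\lambda_x\mathbf 1\{N_x<\lambda_x/2\},\tag{C.1}$$
$$(n+1)Y'=\#\{i\le n+1:X_i\notin H\}+\sum_{x\in H}N_x'\,\mathbf 1\{N_x'<1+\lambda_x/2\}.\tag{C.2}$$

Let $\phi=\mathbf 1\{X_{n+1}\in A(X_1,\dots,X_n)\}$ and $u_n=E\phi=EY=EY'$. Conditioning on the first $n$ observations gives $E[F_n\phi]=E[F_nY]$. Symmetry of $F_{n+1}$ gives $E[F_{n+1}\phi]=E[F_{n+1}Y']$. Therefore
$$E[(F_{n+1}-F_n)\phi]=u_nr_n+\operatorname{Cov}(F_{n+1},Y')-\operatorname{Cov}(F_n,Y).$$
The covariances exist because $Y$ and $Y'$ are bounded. With $g_n=E[(F_{n+1}-F_n)(1-\phi)]$, we obtain
$$(1-u_n)\,r_n=g_n+\operatorname{Cov}(F_{n+1},Y')-\operatorname{Cov}(F_n,Y).\tag{C.3}$$
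For all large $n$ we have $a\in H$, and the law of large numbers gives
$$1-u_n\ge p(a)\Pr\{N_a\ge np(a)/2\}\ge p(a)/2.\tag{C.4}$$

*Step 2: The well sampled letters.* We show that
$$\limsup_{n\to\infty}g_n\le0.\tag{C.5}$$
Write $A=A(X_1,\dots,X_n)$. By (2.1),
$$g_n=E\sum_{x\notin A}p(x)\log\frac1{\hat f_n(x)}.$$
Fix $t>0$, and let $\psi(v)=(-\log v-t)^+$. This function is convex and nonnegative, and
$$\log(1/v)\le\min\{\log^+(1/v),t\}+\psi(v).$$
By part 3) of Lemma 3.1 and dominated convergence,
$$E\sum_xp(x)\min\big\{\log^+\big(1/\hat f_n(x)\big),t\big\}\to0.$$

Every $x\notin A$ satisfies $p(x)\le2N_x/n$. Two applications of Jensen's inequality therefore give
$$\sum_{x\notin A}p(x)\psi(\hat f_n(x))\le\frac2n\int\sum_{i=1}^n\psi(f_\theta(X_i))\,d\Pi_n(\theta)\le\frac2n\log\int\prod_{i=1}^ne^{\psi(f_\theta(X_i))}\,d\Pi_n(\theta).$$
The posterior is carried by those $\theta$ with $f_\theta(X_i)>0$ for all $i\le n$, and $ve^{\psi(v)}=\max\{v,e^{-t}\}$ for $v>0$. Hence the last expression is at most
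$$\frac2n\left(F_n+\log\int\prod_{i=1}^n\max\{f_\theta(X_i),e^{-t}\}\,d\Pi(\theta)\right).$$
Since $\int\max\{f_\theta,e^{-t}\}\,dP\le1+e^{-t}$, its expectation is at most $2R_n/n+2e^{-t}$, again by Jensen's inequality. Theorem 2.1 now gives $\limsup_ng_n\le2e^{-t}$. Letting $t\to\infty$ proves (C.5).

*Step 3: Fluctuations of $Y$ and $Y'$.* Let $(m,G)$ be either $(n,nY)$ or $(n+1,(n+1)Y')$. Then $G$ is a symmetric function of $X_1,\dots,X_m$. We claim that
$$\sqrt{\operatorname{Var}G}\le C_1\sqrt{b(n)},\qquad \sup_xE\big[\,|G-EG|\ \big|\ X_1=x\big]\le C_1\sqrt{b(n)}.\tag{C.6}$$

Define $G^0$ by the same formula, (C.1) or (C.2), with $X_1$ omitted from all counts and with $H$ and $\lambda_x$ unchanged. Then $G^0$ is independent of $X_1$. Put $\Delta=|G-G^0|$.

If $X_1\notin H$, then $\Delta\le1$. If $X_1=x\in H$, let $M_x$ be the number of occurrences of $x$ among $X_2,\dots,X_m$. Only the summand for $x$ changes, and in both cases
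$$\Delta\le2\lambda_x\mathbf 1\{M_x<1+\lambda_x/2\}.$$
Since $(m-1)p(x)\ge\lambda_x-1$,
$$\Pr\{M_x<1+\lambda_x/2\}\le2^{1+\lambda_x/2}E2^{-M_x}\le2^{1+\lambda_x/2}e^{-(\lambda_x-1)/2}\le4e^{-\lambda_x/7}.$$
It follows that
$$\sup_xE[\Delta\mid X_1=x]\le\max\Big\{1,\ \sup_{\lambda>0}8\lambda e^{-\lambda/7}\Big\}\le21,\tag{C.7}$$
$$E\Delta^2\le\frac{b(n)}n+16\sum_{x\in H}p(x)\lambda_x^2e^{-\lambda_x/7}.\tag{C.8}$$

For every $v\ge1$,
$$P\{x:\lambda_x\le v\}\le2v\,b(n)/n.$$
This is trivial if $v>n$. If $v\le n$, it follows from $T(l)\le b(n)$ with $l=\lfloor n/v\rfloor\ge n/(2v)$. Splitting the sum in (C.8) into the ranges $j<\lambda_x\le j+1$, we get
$$E\Delta^2\le\frac{b(n)}n\Big(1+32\sum_{j\ge1}(j+1)^3e^{-j/7}\Big)=C_2\frac{b(n)}n.$$

The Efron–Stein inequality [15, Sec. 3.1] states that $\operatorname{Var}G\le\sum_{i\le m}E(G-G_i)^2$ whenever each $G_i$ is a square integrable function of the observations other than $X_i$. By symmetry,
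$$\operatorname{Var}G\le mE\Delta^2\le2C_2b(n).$$
Moreover, (C.7) and the independence of $G^0$ and $X_1$ give
$$E\big[\,|G-EG|\ \big|\ X_1=x\big]\le21+E|G^0-EG|\le42+\sqrt{\operatorname{Var}G}.$$
Since $b(n)\ge1$, these two bounds prove (C.6).

*Step 4: The covariances.* The variable $F_m$ need not have a second moment, so we bound its positive and negative parts separately. Fix $0<\varepsilon\le1$. Part 2) of Lemma 3.1, symmetry and (C.6) give
$$E\big[F_m^+|G-EG|\big]\le c(\varepsilon)E|G-EG|+mE\big[\ell(X_1)|G-EG|\big]\le\big(c(\varepsilon)+2m\sqrt\varepsilon\big)C_1\sqrt{b(n)}.$$
Part 1) of that lemma and the Cauchy–Schwarz inequality give
$$E\big[F_m^-|G-EG|\big]\le\sqrt2\,C_1\sqrt{b(n)}.$$
Add these bounds, divide by $m\ge n$, and take the infimum over $\varepsilon$. By (2.2),
$$|\operatorname{Cov}(F_m,G/m)|\le2C_1\sqrt{b(n)}\,\rho_n.$$
Substituting in (C.3) and using (C.4) and (C.5), we conclude that
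$$r_n\le\frac{8C_1}{p(a)}\sqrt{b(n)}\,\rho_n+o(1).$$
This proves the direct part.

### 2) Converse Part

In each case we assign to $(k,\gamma,N)$ a block $(\nu,\{n\})$ with $n\ge N$ and the following property. With probability at least $1-3\cdot4^{-k}$, we have $Z_n(\nu)\ge e^{-\gamma n}$, and every distribution $Q$ such that
$$Q(U)\le\hat P_n^\nu(U)+e^{-\gamma n}\quad\text{for all sets }U\tag{C.9}$$
satisfies
$$D(P\|Q)\ge k\,\delta_ns(n).\tag{C.10}$$

Lemma 3.3 and the Borel–Cantelli lemma then yield a KL prior for which, almost surely, $D_{n_k}\ge k\delta_{n_k}s(n_k)$ for all large $k$. This is the first assertion of (4.3), and Fatou's lemma gives the second.

In the constructions, $k,\gamma,N$ are fixed and $n$ is taken sufficiently large.

*Case I.* Choose $j$ with $\log(1+1/j)\le\gamma$, and let $\nu=[P_j]$, with $P_j$ as in (B.1). Then $Z_n(\nu)\ge(j/(j+1))^n\ge e^{-\gamma n}$ and $\hat P_n^\nu=P_j$. Put $\eta=P(B^c)-P_j(B^c)>0$. For large $n$, (C.9) gives $P(B^c)-Q(B^c)\ge\eta/2$. By Pinsker's inequality, $D(P\|Q)\ge\eta^2/2$. Since $\delta_n\to0$, this gives (C.10).

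*Case II.* Since $b$ is unbounded, there are infinitely many $n$ with $T(n)=b(n)$. Take a large such $n$, and put
$$h=2^k,\qquad K=\Big\lfloor\frac{\gamma\,b(n)}2\Big\rfloor,\qquad \Lambda=\frac{\gamma n}{4h\sqrt K}.$$
As $n$ increases, $K\to\infty$, and $\gamma\sqrt n/(4h)\le\Lambda\le\gamma n$.

The set $\{x:p(x)\le1/n\}$ has probability $b(n)/n$. Within it, choose disjoint cells $V_1,\dots,V_K$ with
$$1/n\le P(V_j)\le2/n.$$
This is possible by successive extraction. The cells use mass at most $2K/n\le b(n)/(4n)$, so the remaining mass always exceeds $1/n$. If the remaining nonatomic mass is at least $1/n$, take a set of mass exactly $1/n$ from it. Otherwise, take all of it and add atoms until the mass first reaches $1/n$.

Let $W\subseteq\{1,\dots,K\}$ index the cells that contain none of $X_1,\dots,X_n$. For $n\ge4$,
$$\mu\equiv E|W|\ge K(1-2/n)^n\ge K/16.$$
The events that two different cells are empty are negatively correlated, because $1-u-v\le(1-u)(1-v)$ for $u,v\ge 0$. Hence $\operatorname{Var}|W|\le K$. Define
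$$\mathcal S=\big\{S\subseteq\{1,\dots,K\}:\big||S|-\mu\big|\le h\sqrt K\big\}.$$
Chebyshev's inequality gives $\Pr\{W\in\mathcal S\}\ge1-4^{-k}$. For large $n$, every $S\in\mathcal S$ has $|S|\ge K/32>0$.

For $S\in\mathcal S$, put $V_S=\bigcup_{j\in S}V_j$ and $Q_S=P(\cdot\mid V_S^c)$. Then $Q_S\ne P$. Let $\nu$ give $Q_S$ the mass
$$\nu_S=2^{-K}\exp\big\{-\Lambda\big(\mu+h\sqrt K-|S|\big)\big\}.$$
Each mass is at most $2^{-K}$, so $(\nu,\{n\})$ is a block.

Suppose that $W\in\mathcal S$. The distribution $Q_S$ has positive likelihood exactly when $S\subseteq W$. Therefore
$$Z_n(\nu)=\sum_{S\in\mathcal S,\ S\subseteq W}\nu_S\big(1-P(V_S)\big)^{-n}\ge\nu_W\ge2^{-K}e^{-2\Lambda h\sqrt K}\ge e^{-\gamma n}.$$
In this sum, the term for $S$ is at most $e^{-\Lambda|W\setminus S|}$ times the term for $W$. So the posterior weight of all $S\ne W$ is at most
$$(1+e^{-\Lambda})^K-1\le2Ke^{-\Lambda},$$
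where we used $Ke^{-\Lambda}\le1$ for large $n$.

Take $U=V_W$. Since $Q_W(U)=0$, condition (C.9) gives
$$Q(U)\le2Ke^{-\Lambda}+e^{-\gamma n}\le3Ke^{-\Lambda}.$$
On the other hand, $P(U)\ge K/(32n)$. By Lemma 3.2, for large $n$,
$$D(P\|Q)\ge\frac K{32n}\big(\Lambda-\log(96n)-1\big)\ge\frac{K\Lambda}{64n}=\frac{\gamma\sqrt K}{256h}\ge\frac{\gamma^{3/2}}{512h}\sqrt{b(n)}.$$
The coefficient of $\sqrt{b(n)}$ does not depend on $n$. Since $\delta_n\to0$, (C.10) follows.

*Case III.* Use the block of Lemma 3.4 with $\kappa=1$. Its set $U$ has $P(U)\ge1/2$, and (C.9) gives $Q(U)\le e^{-\gamma n}$. By Lemma 3.2, for large $n$,
$$D(P\|Q)\ge\tfrac12(\gamma n-\log2-1)\ge\gamma n/4\ge k\delta_nn.$$
This completes the converse part. ∎

## Appendix D. Proof of Theorem 5.1

### 1) Direct Part

If $P$ is concentrated on a finite set, then $D_n=-\sum_xp(x)\log\hat f_n(x)$ is a finite sum. Part 3) of Lemma 3.1 gives $\limsup_nD_n\le0$ almost surely, and $D_n\ge0$.

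### 2) Converse Part

If $\kappa>0$, apply Theorem 4.1 with $\delta_n=1/s(n)$. It remains to treat a source with infinitely many atoms.

Fix $(k,\gamma,N)$. Put $\lambda=(k+1)/\gamma$, and choose an integer $t$ with
$$\big(1-e^{-2(\lambda+1)}\big)^t\le2^{-k}.$$
We choose distinct atoms $a_1,\dots,a_t$ successively. Write $p_j=p(a_j)$, $n_j=\lceil\lambda/p_j\rceil$ and $n_0=0$. Atoms of arbitrarily small probability are available, so we can ensure that $p_j\le1/2$, $n_j>\max\{N,n_{j-1}\}$, and
$$p_jn_{j-1}\le\frac{2^{-k}}t,\qquad te^{-\gamma n_j}\le(2e^{2\gamma})^{-n_{j-1}},\qquad p_j\Big(1+\log\frac2{p_j}\Big)\le1.\tag{D.1}$$

Let $Q_j$ be $P$ conditioned on the complement of $\{a_j\}$, and put
$$\nu=\sum_{j=1}^te^{-\gamma n_j}[Q_j],\qquad J=\{n_1,\dots,n_t\}.$$
The second condition in (D.1) shows that $\nu$ has mass at most one. Thus $(\nu,J)$ is a block.

The events "$a_j$ does not occur at times $n_{j-1}+1,\dots,n_j$" are independent. Each has probability at least
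$$(1-p_j)^{n_j}\ge e^{-2p_jn_j}\ge e^{-2(\lambda+1)}.$$
So one of them occurs with probability at least $1-2^{-k}$. By the first condition in (D.1), the probability that some $a_j$ occurs by time $n_{j-1}$ is at most $2^{-k}$. Hence, with probability at least $1-2^{1-k}$, some $a_j$ is still unseen at time $n_j$.

On this event, take the least such $j$ and put $n=n_j$. For $i<j$, the letter $a_i$ has occurred by time $n$, so $Q_i$ has likelihood zero. The component $Q_j$ contributes at least $e^{-\gamma n}$ to $Z_n(\nu)$. If $j<t$, then $dQ_i/dP\le2$ and (D.1) show that the components with $i>j$ contribute at most
$$te^{-\gamma n_{j+1}}2^n\le e^{-2\gamma n}.$$
Consequently,
$$Z_n(\nu)\ge e^{-\gamma n},\qquad \hat P_n^\nu(\{a_j\})\le e^{-\gamma n}.$$

Now apply Lemma 3.3 to these blocks. By (3.1) and the Borel–Cantelli lemma, almost surely, for every large $k$, the $k$th block has an index $j$ with $\hat P_{n_j}(\{a_j\})\le2e^{-\gamma n_j}$, where $\gamma=\gamma_k$. Lemma 3.2 and the last condition in (D.1) give
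$$D_{n_j}\ge p_j\Big(\gamma n_j-\log\frac2{p_j}-1\Big)\ge\gamma\lambda-1=k.$$
These times are at least $N_k\ge k$. Therefore $\limsup_nD_n=\infty$ almost surely. ∎
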